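\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Lb}{\overline{L}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
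\newtheorem{np}[defin]{}
\newenvironment{npar}[1]{\begin{np}\textbf{#1.}}{\end{np}}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[CM points on Picard modular surfaces]{Rational equivalence of CM points\\ on Picard modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compactified Picard modular surface attached to an imaginary quadratic field $E$ of odd discriminant, whose level is arbitrary at the split primes and at most Iwahori at the others. We prove that all the points coming from $E$-rational points of the ball are rationally equivalent. This verifies the Beilinson--Bloch conjecture on a dense set of points, for a family of surfaces of unbounded geometric genus. For every field and every level, we show that these points contribute nothing to the Hecke eigenspaces of Picard modular forms with generic base change.
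\end{abstract}

\maketitle

\section{Introduction}

\begin{np}
Ancona \cite{Anc} determined how the Hodge structures carried by a Picard modular surface degenerate at the cusps, and Wildeshaus \cite{Wil} used the answer to attach motives to Picard modular forms. The realizations of these motives are well understood. Much less is known about their algebraic cycles.

The basic prediction is due to Beilinson and Bloch \cite{Bei, Blo}: on a smooth projective surface over $\overline{\Q}$, a zero-cycle of degree zero with trivial Albanese image is rationally trivial. When the irregularity vanishes, any two algebraic points should therefore be rationally equivalent. If $p_g>0$ this fails for very general complex points \cite{Mum}, and we know of no surface with $p_g>0$ for which the conjecture is proved (see \cite{GL} for evidence on abelian surfaces).

For Picard modular surfaces, Ma \cite{Ma} treated the torsion points of the boundary. In this paper we treat a dense set of points of the interior.
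\end{np}

\begin{np}
Let $E\subset\C$ be an imaginary quadratic field, $V$ a hermitian $E$-space of signature $(2,1)$, $G$ its unitary group and $\B$ the ball of negative lines in $V\otimes_E\C$. A neat compact open subgroup $K\subset G(\A_f)$ defines a Picard modular surface $S_K$, with smooth toroidal compactification $\Sb_K$.

We call a point of $S_K$ \emph{special} if it comes from a line defined over $E$. These are the points where the universal abelian threefold is isogenous to the cube of an elliptic curve with complex multiplication by $E$. They are algebraic, and dense for the complex topology. The planes of signature $(1,1)$ defined over $E$ give the \emph{special curves}, which are modular curves or compact Shimura curves. They meet the boundary in the \emph{special boundary points}.
\end{np}

\begin{thm}\label{main}
Suppose that $E$ has odd discriminant, and that $K$ contains an Iwahori subgroup (Definition \ref{iwahori}) at every prime which does not split in $E$. Let $\Sb$ be a connected component of $\Sb_K$. Then all special points and all special boundary points of $\Sb$ have one and the same class $o\in \CH_0(\Sb)$.
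\end{thm}

The coefficients here are integral. The hypothesis holds for the stabilizer of a self-dual lattice with any level structure at the split primes, and $p_g$ is unbounded among these surfaces. The class $o$ behaves like the Beauville--Voisin class of a K3 surface \cite{BV}.

\begin{cor}\label{BV}
In the situation of Theorem \ref{main}, let $D$ and $D'$ lie in the subgroup of $\Pic(\Sb)$ generated by the special curves, the boundary curves and the canonical class. Then $D\cdot D'=\deg(D\cdot D')\,o$ in $\CH_0(\Sb)$.
\end{cor}

\begin{np}
At a general level the Albanese variety can be non-zero, and Theorem \ref{main} cannot hold as stated. Part of it survives. Call \emph{boundary class} a linear combination of special boundary points in $\CH_0(\Sb_K)_\C$, and let $\Lb$ be the class of the line bundle of modular forms of weight one.
\end{np}

\begin{thm}\label{general}
For every $E$ and every neat $K$ the following holds.
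\begin{enumerate}
\item The cycles $\Lb^2$ and $\Lb\cdot C$, for $C$ a special curve, are boundary classes.
\item Let $\pi$ be a cuspidal representation of $G(\A)$ whose base change to $\GL_3(\A_E)$ is an isobaric sum of unitary cuspidal representations. Then the Hecke eigenvalues of $\pi$ occur in no subquotient of the span of the special points modulo boundary classes.
\item Suppose that $K$ contains an Iwahori subgroup at one ramified prime. Let $z$ be a negative line of $V$, and $T_z$ the torus generated by $\U(z)$ and the centre of $G$. Then the sum of the points of the orbit $[z,T_z(\A_f)g]$ is a boundary class, for every $g\in G(\A_f)$.
\end{enumerate}
\end{thm}

\begin{np}
The special points are the coefficients of Kudla's generating series, which is a hermitian modular form of genus $2$ and weight $3$. At each prime this form transforms like a theta series of $V$. At infinity it transforms like a theta series of a \emph{definite} space. No global hermitian space has these localizations, and we turn this into a proof that the series vanishes. Its degenerate coefficients are killed by the sign of an intertwining operator. Its cuspidal part is killed by producing a pole of a standard $L$-function, which would force a global space to exist.

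The series is Kudla's \cite{Ku97}, and the way we prove its modularity is due to W.~Zhang \cite{Zh} and, for unitary groups, to Liu \cite{Liu}. The principle that an incoherent family of small local spaces supports no automorphic form goes back to Kudla and Rallis \cite{KR}. Local signs have been used in another way to make cycles vanish in Chow groups by Qiu and Zhang \cite{QZ}.

Two deep results are used as black boxes. One is the convergence of formal Fourier--Jacobi series, proved independently in the preprints \cite{Pol} and \cite{Ra}, and earlier in \cite{Xia} for norm-Euclidean fields. The other is Mok's classification \cite{Mok} for $\U(2,2)$; for the results on which it depends see \cite{AGIKMS, HD}.
\end{np}

\begin{rem}
We prove nothing about other algebraic points, not even about those with complex multiplication by other fields. Nor do we prove that the Albanese map is injective on special points at every level. The obstacle is that a representation of $\GL_4$ can have the Satake eigenvalue $1$ almost everywhere without having a trivial summand, as happens when it contains an adjoint lift from $\GL_2$. Lemma \ref{local}(2) deals with such representations, and it needs the hypotheses of Theorem \ref{main}.
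\end{rem}

\begin{npar}{Organization of the paper}
Section 2 introduces the special cycles and the group in which we study them.

Section 3 collects the facts we need on the Weil representation and constructs the generating series.

Section 4 shows that this series is cuspidal.

Section 5 analyses its cuspidal components and proves the statements above.
\end{npar}

\begin{npar}{Notations and convention}
We write $\A$ for the adeles of $\Q$, $\psi$ for the standard character of $\A/\Q$, and $\eta$ for the quadratic character of $\A^\times$ attached to $E$. The norm one torus of $E$ is $\U(1)$. To a local or global character $\gamma$ of $\U(1)$ we associate $\tilde\gamma(a)=\gamma(a/\bar a)$. The symbol $|\cdot|$ is the normalized absolute value of $E_v$ or $\A_E$. Parabolic induction is normalized, and $L^\Sigma$ is an $L$-function deprived of its factors in a large finite set $\Sigma$. Varieties are over $\C$.
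\end{npar}

\section{Special cycles and boundary}

This section is geometric. After describing the boundary (\ref{datum}--\ref{Ma}), we pass to the quotient of the Chow group by the boundary classes (\ref{tower}--\ref{modularcurve}). We then express the special points through Kudla's weighted cycles (\ref{kudla}--\ref{span}).

\begin{npar}{Notation}\label{datum}
Let $(\ ,\ )$ be the hermitian form of $V$, linear in the first variable. Since $V$ is isotropic, it is the sum of a hyperbolic plane and a line $V_0=\langle c\rangle$, with $c>0$ rational. If $(y,y)>0$, the plane $y^\perp$ is isotropic exactly when $(y,y)\in c\,N(E^\times)$.

We put $S_K=G(\Q)\backslash \B\times G(\A_f)/K$. Its connected components are ball quotients of the kind studied in \cite{Anc}, where the similitude group is used. The boundary $\partial=\Sb_K\setminus S_K$ is a disjoint union of curves of genus one, contracted to the cusps in the Baily--Borel compactification \cite[\S3]{Anc}. Changes of level and translations by $G(\A_f)$ extend to finite flat maps between the surfaces $\Sb_K$.

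Let $L$ be the tautological line bundle on $S_K$. It extends to a class $\Lb\in\Pic(\Sb_K)_\Q$ coming from the Baily--Borel compactification. Thus $\Lb$ restricts to zero on each boundary curve. The canonical class is $3\Lb-\partial$.
\end{npar}

\begin{defin}\label{iwahori}
Let $p$ be a non-split prime. By an \emph{Iwahori subgroup} of $G(\Q_p)$ we mean the full stabilizer of an edge of the Bruhat--Tits tree.
\end{defin}

\begin{rem}\label{casselman}
A minimal Levi subgroup of $G(\Q_p)$ is $E_p^\times\times\U(V_{0,p})$. An irreducible representation with an Iwahori-fixed vector is a subquotient of $\Ind(\xi\boxtimes 1)$ for some unramified character $\xi$ of $E_p^\times$ \cite[\S2]{Cas}.
\end{rem}

\begin{prop}[Ma {\cite[Theorem 1.2]{Ma}}]\label{Ma}
The difference of two special boundary points on a connected component of $\Sb_K$ is torsion in $\CH_0$.
\end{prop}
\begin{proof}
We recall the argument. The rational points of the unipotent radical attached to a cusp permute transitively the hyperbolic planes containing that cusp. They act on the boundary curve by translations of finite order. This settles the case of two points on the same boundary curve. Two distinct isotropic lines span a hyperbolic plane, so any two cusps are joined by a modular curve, to which the Manin--Drinfeld theorem applies.
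\end{proof}

\begin{defin}\label{tower}
Let $B_K\subset\CH_0(\Sb_K)_\C$ be the space of boundary classes. These spaces are respected by pull-back and by push-forward. Hence the limit under pull-back
\[\cC=\varinjlim_K\ \CH_0(\Sb_K)_\C/B_K\]
is a smooth representation of $G(\A_f)$, with $\cC^K=\CH_0(\Sb_K)_\C/B_K$. We write $\cP\subset\cC$ for the span of the special points of all levels.
\end{defin}

\begin{np}\label{maps}
Two maps from open varieties take values in $\cC^K$.

(a) Let $Y$ be a smooth curve which is finite over the interior part of a special curve. The points at infinity of $Y$ go to special boundary points, so push-forward defines a map $\Pic(Y)_\C\to\cC^K$.

(b) As $\Lb$ is trivial on the boundary, the rule $D\mapsto -\Lb\cdot\overline{D}$ defines a map $\Pic(S_K)_\C\to\cC^K$. It sends $-L$ to $\Lb^2$. It sends a special curve to the image under (a) of the pull-back of $-L$ to its normalization.
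\end{np}

\begin{lem}\label{modularcurve}
If a special curve $C$ comes from an isotropic plane, then $\Lb\cdot C=0$ in $\cC$.
\end{lem}
\begin{proof}
The interior of $C$ is finitely covered by an open modular curve $Y(N)$. The discriminant form trivializes $L^{\otimes12}$ on $Y(N)$. Now use \ref{maps}.
\end{proof}

\begin{defin}\label{kudla}
For $x\in V^n$, let $T(x)$ be the hermitian matrix with entries $(x_j,x_i)$, and let $\B_x\subset\B$ be the set of lines orthogonal to $x$. Let $T\geq0$ be a hermitian $2\times2$ matrix over $E$, and $\varphi\in\cS(V_f^2)$ a $K$-invariant Schwartz function, where $V_f=V\otimes\A_f$. There is an algebraic cycle of codimension $\rk T$ on $S_K$ whose pull-back to $\B\times\{g\}$ is
\[\sum_x\varphi(g^{-1}x)\,\B_x .\]
The sum is over the $x\in V^2$ with $T(x)=T$ whose entries span a positive definite (or zero) subspace. We write $Z(T,\varphi)\in\cC$ for the product of the closure of this cycle with $(-\Lb)^{2-\rk T}$. We write $\cZ\subset\cP$ for the span of the $Z(T,\varphi)$ with $T>0$.
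\end{defin}

If $\gamma$ is a character of $\U(1)(\Q)\backslash\U(1)(\A_f)$, then $\gamma\circ\det$ is a locally constant function on $\Sb_K$ for $K$ small. Multiplying $\cZ$ by it gives a subrepresentation $\gamma\cZ\subset\cP$, isomorphic to $\cZ\otimes(\gamma\circ\det)$.

\begin{lem}\label{span}
One has $\cP=\sum_\gamma\gamma\cZ$. The orbit sums of Theorem \ref{general}(3) lie in $\cZ$ and are fixed by the centre of $G(\A_f)$.
\end{lem}
\begin{proof}
Fix a negative line $z\subset V$ and a basis $x$ of $z^\perp$, and put $G_z=\U(z^\perp)\times\U(z)$. The zero-cycles, of all levels, supported on the points $[z,g]$ form the space $F=C_c^\infty(G_z(\Q)\backslash G(\A_f))$. By Witt's theorem, $Z(T(x),\varphi)$ is the class of the function
\[g\longmapsto\sum_{u\in \U(z^\perp)(\Q)}\varphi(g^{-1}ux).\]
The orbit of $x$ is closed in $V_f^2$, so $g\mapsto\varphi(g^{-1}x)$ is an arbitrary element of $C_c^\infty(\U(z)(\A_f)\backslash G(\A_f))$. The functions above are therefore exactly the elements of $F$ which are left invariant under $\U(z)(\A_f)$. This gives the second assertion.

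The compact group $\U(z)(\Q)\backslash\U(z)(\A_f)$ acts on $F$ on the left, and $\det$ identifies $\U(z)$ with $\U(1)$. Its eigenspaces are the products of the invariants by the functions $\gamma\circ\det$, and $F$ is their sum.
\end{proof}

\section{Weil representation and generating series}

We fix our conventions for the theta correspondence and state the local results we need (\ref{weil}--\ref{represent}). We then show that the classes $Z(T,\varphi)$ are the coefficients of a modular form with values in $\cC$ (\ref{holomorphic}--\ref{modularity}).

\begin{npar}{Notation}\label{weil}
Let $H_n$ be the quasi-split group $\U(n,n)$. Its Siegel parabolic subgroup is generated by the elements $m(a)=\diag(a,{}^t\bar a^{-1})$ and by the translations $n(b)$, with $b$ hermitian. Let $W$ be a hermitian space of dimension $k$ over $E_v$, and $\chi'$ a unitary character of $E_v^\times$ restricting to $\eta_v^k$. The Weil representation $\omega_{W,\chi'}$ of $\U(W)\times H_n(\Q_v)$ on $\cS(W^n)$ satisfies
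\begin{gather*}
\omega(g)\varphi(x)=\varphi(g^{-1}x),\qquad
\omega(n(b))\varphi(x)=\psi(\tr bT(x))\,\varphi(x),\\
\omega(m(a))\varphi(x)=\chi'(\det a)\,|\det a|^{k/2}\varphi(xa).
\end{gather*}
One has $\omega_{W,\chi'\tilde\gamma}=\omega_{W,\chi'}\otimes(\gamma\circ\det)$ on $H_n(\Q_v)$.

An irreducible representation $\sigma$ of $H_n(\Q_v)$ \emph{occurs} in $\omega_{W,\chi'}$ if it is a quotient of it. For $v$ finite this means that the $\U(W)$-module $\Theta_{W,\chi'}(\sigma)=(\cS(W^n)\otimes\sigma^\vee)_{H_n(\Q_v)}$ is non-zero.

We fix a unitary Hecke character $\chi$ of $E$ with $\chi|_{\A^\times}=\eta$. When the character is omitted from the notation, it is $\chi$.
\end{npar}

\begin{thm}\label{theta}
Let $\sigma$ be an irreducible representation of $H_n(\Q_v)$.
\begin{enumerate}
\item \emph{(Howe duality \cite{MVW, GT, Min})} For $v$ finite, $\Theta_{W,\chi'}(\sigma)$ has finite length. If it is non-zero, it has a unique maximal submodule. We write $\theta_{W,\chi'}(\sigma)$ for the quotient. In particular all its constituents have the same supercuspidal support.
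\item \emph{(Conservation \cite{SZ})} If $\sigma$ occurs for $W$, it occurs for the larger spaces of the Witt tower of $W$. Let $v$ be finite and non-split, and fix $\chi'$. The dimensions of first occurrence in the two towers add up to $4n+2$. For $v=\infty$, the sum over any two distinct towers is at least $4n+2$.
\item \emph{(Supercuspidal support \cite{Ku86, MVW})} Let $v$ be finite and non-split, and $\pi=\theta_{W,\chi'}(\sigma)$. If the linear factors of the supercuspidal support of one of $\sigma$, $\pi$ are characters, the same is true for the other. Write these supports as $[\rho'_1,\dots,\rho'_a;\sigma_0]$ and $[\rho_1,\dots,\rho_b;\pi_0]$. Then $\sigma_0$ and $\pi_0$ are the first occurrences of one another. If $a\geq b$, then, up to order and to replacing a character $\rho$ by $t\mapsto\rho(\bar t)^{-1}$, the $\rho'_i$ are
\[\chi'\rho_1^{-1},\dots,\chi'\rho_b^{-1}\quad\text{and}\quad\chi'|\cdot|^{\frac{k-2n+1}{2}+j}\quad(0\leq j<a-b).\]
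\item \emph{(Unramified case, from (3) and \cite{Min})} Let $n=2$, $k=3$, let all the data be unramified and let $\sigma$ occur in $\omega_{W,\chi'}$. At a place of $E$ above $v$, the Satake eigenvalues of the base change of $\sigma$, twisted by $\chi'^{-1}$, are $1$ and the inverses of those of the base change of $\theta_{W,\chi'}(\sigma)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{represent}
We will repeatedly use two consequences.

(a) For a fixed character and any non-split $v$, a representation of $H_2(\Q_v)$ occurs for at most one space of dimension $3$. Indeed $3+3<10$.

(b) Let $v$ be finite. If $\sigma$ occurs in $\omega_{W,\chi'}$ and has a non-zero functional on which $n(b)$ acts by $\psi(\tr bT)$, then $T=T(x)$ for some $x\in W^n$. This is read off the formula for $\omega(n(b))$.
\end{rem}

\begin{npar}{Notation}\label{holomorphic}
Let $V^+$ be the positive definite space $\C^3$, and $\varphi^+$ the Gaussian on $(V^+)^n$, for $n=1,2$. For $T\geq0$ put $W_T(h)=\omega_{V^+}(h)\varphi^+(x)$, where $T(x)=T$. Let $\cA_n$ be the space of automorphic forms on $H_n$ with an expansion $\sum_{T\geq0}a_T(h_f)W_T(h_\infty)$. These are the holomorphic hermitian modular forms of genus $n$ and weight $3$. If a cusp form in $\cA_n$ generates an irreducible representation, its component at infinity is the lowest weight module generated by $\varphi^+$. In particular this component occurs in $\omega_{V^+}$.

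Let $Q\subset H_2$ be the Klingen parabolic subgroup. Its Levi factor is the product of the group of the $m(\diag(a,1))$ and of a copy of $H_1$, which acts on the second variable of $\cS(W^2)$. Its unipotent radical $N_Q$ does not change the restriction of a function to $x_1=0$. The group $N_Q\rtimes H_1$ is the Jacobi group.
\end{npar}

\begin{thm}\label{inputs}\hfill
\begin{enumerate}
\item \emph{(\cite{Bor, Hof}, \cite[Theorem 3.5]{Liu})} For a hermitian $E$-space of signature $(k,1)$, the generating series of special divisors, with constant term given by $-L$ and with values in the complexified Picard group of the open Shimura variety, is a holomorphic automorphic form of weight $k+1$ on $H_1$.
\item \emph{(\cite[Theorem 1.4]{Pol}, \cite[Theorem B]{Ra})} Let $\sum_{T\geq0}a_T(h_f)W_T(h_\infty)$ be a formal Fourier series on $H_2(\A)$, right invariant under a compact open subgroup and formally left invariant under the rational points of the Siegel parabolic. Suppose that, for every $m$, the sum of the terms with $T_{11}=m$ is a holomorphic Jacobi form. Then the series converges to an element of $\cA_2$.
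\end{enumerate}
\end{thm}

The class $Z(\diag(0,m),\varphi)$ depends only on $\varphi^\flat=\varphi(0,\cdot)\in\cS(V_f)$. We denote it by $Z^\flat(m,\varphi^\flat)$.

\begin{prop}\label{modularity}
The series
\begin{align*}
\bZ_2(\varphi)(h)&=\sum_{T\geq0}Z(T,\omega(h_f)\varphi)\,W_T(h_\infty),\\
\bZ_1(\varphi^\flat)(h)&=\sum_{m\geq0}Z^\flat(m,\omega(h_f)\varphi^\flat)\,W_m(h_\infty)
\end{align*}
define $G(\A_f)\times H_n(\A_f)$-equivariant maps $\bZ_n:\cS(V_f^n)\to\cA_n\otimes\cC$.
\end{prop}
\begin{proof}
Equivariance is clear. The forms of a given level in $\cA_n$ make up a finite-dimensional space, so it is enough to prove automorphy after applying a linear form on $\cC$.

The series $\bZ_1$ is the image, under the map \ref{maps}(b), of the series of Theorem \ref{inputs}(1) for $V$.

For $\bZ_2$ we check the hypotheses of Theorem \ref{inputs}(2), as in \cite{Zh, Liu}. Invariance under the Siegel parabolic holds because $\B_x$ depends only on the span of $x$. The terms with $T_{11}=0$ give $\bZ_1$.

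Let $m>0$ and fix $y\in V$ of norm $m$. A pair contributing to a term with $T_{11}=m$ is $G(\Q)$-conjugate to $(y,ty+y')$, where $t\in E$ and $y'\in y^\perp$ is zero or of positive norm. The vectors of norm $m$ in a compact subset of $V_f$ form finitely many $K$-orbits $Kg^{-1}y$. For each of them, write the function $\varphi(g^{-1}y,g^{-1}\,\cdot\,)$ on $(Ey)_f\oplus y^\perp_f$ as a finite sum of products $\varphi'\otimes\varphi''$. The Jacobi group acts on $\varphi'$ through the Schr\"odinger--Weil representation of the line $Ey$, and on $\varphi''$ through the Weil representation of $H_1$.

The contribution of $\varphi'\otimes\varphi''$ is therefore a product of two series. The sum over $t$ is the Jacobi theta series of $\varphi'$, of weight $1$. The sum over $y'$ is the image, under the map \ref{maps}(a), of the series of special divisors attached to $\varphi''$ on the Shimura curve of $y^\perp$. Here the term $y'=0$ matches the constant term by \ref{maps}(b). The second factor is automorphic of weight $2$ by Theorem \ref{inputs}(1). Hence the product is a holomorphic Jacobi form of weight $3$.
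\end{proof}

\section{Degenerate coefficients}

The goal of this section is Proposition \ref{cuspidal}: the series $\bZ_1$ is zero. The constant term of an automorphic form is fixed by an intertwining operator (Lemma \ref{fixed}). On the other hand, changing the hermitian space at one prime changes the eigenvalue of that operator (Lemma \ref{sign}). We conclude by comparing $\bZ_2$ with an ordinary theta series.

\begin{npar}{Notation}\label{induced}
For a local or global representation $\tau$ of $H_1$, put
\[I(s,\tau)=\Ind_Q^{H_2}(\chi|\cdot|^s\boxtimes\tau),\qquad I(\tau)=I(0,\tau).\]
Choose the non-trivial Weyl element attached to $Q$ so that it centralizes $H_1$. As $\chi(\bar a)^{-1}=\chi(a)$, it defines an intertwining operator $I(s,\tau)\to I(-s,\tau)$.

For $\tau$ cuspidal we call this operator $M(s)$. It is holomorphic at $0$, as are the corresponding Eisenstein series, and $M(-s)M(s)=1$ \cite[IV.1.10--11]{MW}. For $\tau_p$ tempered, let $R_p$ be the value at $0$ of the normalized local operator. It is an automorphism of $I(\tau_p)$, and $M(0)=R_p\otimes R^p$ for an operator $R^p$ at the remaining places.

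The square root of the modulus character of $Q$ is $|a|^{3/2}$. Consequently, if $W$ has dimension $3$, $\varphi\in\cS(W^2)$ and $\ell\in\Hom_{H_1}(\cS(W),\tau_p)$, then
\[\Phi_{\varphi,\ell}(h)=\ell\big((\omega(h)\varphi)^\flat\big)\]
belongs to $I(\tau_p)$. For the same reason, the constant term of $\bZ_2(\varphi)$ along $Q$ is the section induced from $\chi$ and $\cA_1$, at $s=0$, given by $h_f\mapsto\bZ_1((\omega(h_f)\varphi)^\flat)$.
\end{npar}

\begin{lem}\label{fixed}
Let $F\in\cA_2$ be a form whose constant term $F_Q$ is a section induced from $\chi$ and $\cA_1$ at $s=0$. Let $\tau$ be an irreducible space of cusp forms on $H_1$, and $\pr_\tau$ the projection onto it. Then $\pr_\tau F_Q\in I(\tau)$ is fixed by $M(0)$.
\end{lem}
\begin{proof}
Decompose $F$ according to cuspidal support \cite[III.2.6]{MW}. Only the component $F'$ supported at $(Q,\chi\boxtimes\tau)$ contributes to $\pr_\tau F_Q$, and $F'_Q$ is the $\tau$-isotypic part of $F_Q$.

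Every automorphic form is a sum of Laurent coefficients of cuspidal Eisenstein series \cite[\S6]{Fra}. Hence $F'$ is the residue at $s=0$ of the Eisenstein series of a section $u(s)$, which is a Laurent polynomial in $s$ in the compact picture. Put
\[v(s)=u(s)-M(-s)u(-s).\]
The formula for the constant term of an Eisenstein series, with $s$ changed to $-s$ in its second term, gives $F'_Q=\operatorname{Res}_{s=0}\,v(s)|a|^s$. Here $|a|$ is the height function attached to $Q$.

No power of $\log|a|$ appears in $F'_Q$. So $v$ has at most a simple pole, with residue $F'_Q$. Taking residues in the identity $M(s)v(s)=-v(-s)$ gives $M(0)F'_Q=F'_Q$. Finally $M(0)$ commutes with $\pr_\tau$, by the choice of the Weyl element.
\end{proof}

\begin{lem}\label{sign}
Let $p$ be non-split, and let $W^+$ and $W^-$ be the two hermitian spaces of dimension $3$ over $E_p$. Let $\tau_p$ be an irreducible tempered representation of $H_1(\Q_p)$ occurring for both. Then there are scalars $r^+\neq r^-$ such that $R_p$ acts by $r^\pm$ on the sections $\Phi_{\varphi,\ell}$ coming from $W^\pm$.
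\end{lem}
\begin{proof}
These sections span two non-zero submodules $I^\pm$ of the unitary representation $I(\tau_p)$. Each irreducible summand of $I^\pm$ occurs in $\omega_{W^\pm}$. By Remark \ref{represent}(a), $I^+$ and $I^-$ have no summand in common. It is thus enough to show that the commuting algebra of $I(\tau_p)$ is spanned by $1$ and $R_p$.

We use Harish-Chandra's theorem \cite[Theorem 5.5.3.2]{Sil}: the commuting algebra of a representation induced from a discrete series is spanned by the normalized operators of the Weyl elements fixing the inducing datum. If $\tau_p$ is square-integrable, we are done.

Otherwise $\tau_p$ is a summand of the principal series of a unitary character $\xi$ of $E_p^\times$. We have $\xi\neq\chi_p$. Indeed, the principal series of $\chi_p$ has length at most two, and it receives the non-zero maps $\varphi\mapsto\omega(h)\varphi(0)$ from the Weil representations of the two hermitian lines. By Theorem \ref{theta}(2) their images are its two summands, and each of them first occurs in dimension $5$ in the other tower.

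The stabilizer of $\chi_p\boxtimes\xi$ in the Weyl group of $H_2$ is therefore contained in the group of sign changes. On the summand $I(\tau_p)$ of $\Ind(\chi_p\boxtimes\xi)$, the first sign change acts by a multiple of $R_p$. The second, if it fixes $\xi$, acts by an operator induced from $H_1$, hence by a scalar.
\end{proof}

\begin{prop}\label{cuspidal}
One has $\bZ_1=0$. Consequently $Z(T,\varphi)=0$ for every singular $T$, and $\bZ_2$ takes values in cusp forms.
\end{prop}
\begin{proof}
Every singular $T\geq0$ is equivalent under $\GL_2(E)$ to some $\diag(0,m)$, so the second assertion follows from the first. Let $\mathcal N\subset\cA_1$ be spanned by the forms $\lambda\circ\bZ_1(\varphi^\flat)$, for $\lambda$ a linear form on $\cC$. It is an $H_1(\A_f)$-submodule. By Lemma \ref{modularcurve}, its elements have vanishing coefficients at all $m\in c\,N(E^\times)$. Suppose $\mathcal N\neq0$.

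\emph{Step 1: choice of a prime.} The space $\cA_1$ is the direct sum of its cuspidal part and of spaces of absolutely convergent Eisenstein series of weight $3$. The latter are irreducible, non-tempered and pairwise non-isomorphic. On each of them the $c$-th coefficient is a non-zero product of Jacquet integrals. The cuspidal summands are tempered by Deligne's theorem. Hence $\mathcal N$ is cuspidal.

Choose an irreducible cuspidal $\tau$ whose holomorphic vectors lie in $\mathcal N$. The map $\pr_\tau\bZ_1$ has image $\tau_f\otimes\cZ_\tau$, where $\cZ_\tau\subset\cC$ is a non-zero quotient of $\bigotimes'_p\Theta_{V_p}(\tau_p)$.

Some coefficient of $\tau$, say the $m$-th with $m>0$, is non-zero. The positive number $m/c$ is not a norm, so it is not a local norm at some non-split prime $q$. By Remark \ref{represent}(b), $\tau_q$ does not occur for the line $V_{0,q}$. By Theorem \ref{theta}(2), it occurs for both spaces of dimension $3$.

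\emph{Step 2: a theta series.} There is a positive definite hermitian space $V'$ over $E$ with $V'_p\cong V_p$ for $p\neq q$ and $V'_q\not\cong V_q$. Let $G'$ be its unitary group and $\cC'=C^\infty(G'(\Q)\backslash G'(\A_f))$. The theta series of $V'$ give maps $\bZ'_n:\cS(V'^n_f)\to\cA_n\otimes\cC'$. As $V'$ is anisotropic, the constant term of $\bZ'_2$ is expressed through $\bZ'_1$ as in \ref{induced}.

All the local components of $\tau$ occur for $V'$. Moreover the standard $L$-function of $\tau$ twisted by $\chi^{-1}$ does not vanish at $s=1$ \cite{JS}. For the pair $(H_1,G')$ these two conditions imply that the global theta lift is non-zero, by the Rallis inner product formula \cite{GQT, Yam}. So the module $\cZ'_\tau\subset\cC'$, defined like $\cZ_\tau$, is non-zero. It is semisimple and admissible, hence equal to $\bigotimes'_p\theta_{V'_p}(\tau_p)$ by Howe duality.

In particular, for almost all $p$, the vector of $\Theta_{V_p}(\tau_p)$ which defines the restricted tensor product has non-zero image in $\theta_{V_p}(\tau_p)$. A finite tensor product of the $\Theta_{V_p}(\tau_p)$ has a unique maximal submodule. Hence every vector of $\bigotimes'_p\Theta_{V_p}(\tau_p)$ with non-zero image in $\bigotimes'_p\theta_{V_p}(\tau_p)$ is a generator. It follows that the map to $\bigotimes'_p\theta_{V_p}(\tau_p)$ factors through $\cZ_\tau$.

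\emph{Step 3: comparison.} Choose $\ell^q\in\bigotimes'_{p\neq q}\theta_{V_p}(\tau_p)^\vee$ and a Schwartz function $\varphi^q$ such that $\Phi_{\varphi^q,\ell^q}\neq0$. Let $\Phi^q$ be the product of this section with the one given by the Gaussian at infinity. In the same way choose non-zero sections $\Phi_q$ and $\Phi'_q$ of $I(\tau_q)$, coming from $\theta_{V_q}(\tau_q)^\vee$ and $\theta_{V'_q}(\tau_q)^\vee$.

By Step 2, the functionals we have chosen are induced by linear forms on $\cC$ and on $\cC'$. Applying these to $\bZ_2$ and $\bZ'_2$, we obtain forms $F,F'\in\cA_2$ with
\[\pr_\tau F_Q=\Phi_q\otimes\Phi^q,\qquad \pr_\tau F'_Q=\Phi'_q\otimes\Phi^q.\]
By Lemma \ref{fixed}, both vectors are fixed by $R_q\otimes R^q$. So $R_q$ has the same eigenvalue on $\Phi_q$ and on $\Phi'_q$. This contradicts Lemma \ref{sign}.
\end{proof}

\section{Rational equivalence of special points}

We now decompose $\bZ_2$ into cuspidal representations (\ref{components}). We show that each one which contributes is a theta lift for a character other than $\chi$ (\ref{Mok}--\ref{alternative}). An Iwahori-fixed vector is incompatible with this (\ref{local}). The statements of the introduction follow (\ref{proofmain}--\ref{proofcor}).

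\begin{npar}{Notation}\label{components}
Write the cuspidal part of $\cA_2$ as a direct sum of irreducible modules $\sigma_f$, with $\sigma$ cuspidal on $H_2$. The $\sigma$-component of $\bZ_2$ has image $\sigma_f\otimes\cZ_\sigma$, where $\cZ_\sigma\subset\cC$ is a quotient of $\bigotimes'_p\Theta_{V_p}(\sigma_p)$. By Proposition \ref{cuspidal} and Lemma \ref{span},
\begin{equation}\label{decomposition}
\cZ=\sum_\sigma\cZ_\sigma,\qquad \cP=\sum_{\gamma,\sigma}\gamma\cZ_\sigma .
\end{equation}
Until \ref{local} we fix $\sigma$ with $\cZ_\sigma\neq0$. Then $\sigma_p$ occurs in $\omega_{V_p}$ for every $p$, and $\sigma_\infty$ occurs in $\omega_{V^+}$.

A central element $u\in\U(1)$ of $H_2$ acts on the Weil representation as $\chi(u)^2$ times the central element $u^{-1}$ of $G$. Hence the centre of $G(\A_f)$ acts on $\cZ_\sigma$ by a character $\zeta$ of $\U(1)(\Q)\backslash\U(1)(\A_f)$. The central character of $\sigma$ is $\chi^2\zeta^{-1}$, where $\zeta$ is taken to be trivial at infinity.
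\end{npar}

\begin{thm}[Mok \cite{Mok}]\label{Mok}
There are unitary cuspidal representations $\Pi_i$ of $\GL_{n_i}(\A_E)$ and integers $d_i\geq1$, with $\sum n_id_i=4$, such that the base change of $\sigma$ agrees at almost all places with
\[\boxplus_i\big(\Pi_i|\cdot|^{\frac{d_i-1}{2}}\boxplus\Pi_i|\cdot|^{\frac{d_i-3}{2}}\boxplus\dots\boxplus\Pi_i|\cdot|^{\frac{1-d_i}{2}}\big).\]
If $n_i=1$, then $\Pi_i|_{\A^\times}=\eta^{d_i}$.
\end{thm}

\begin{thm}[\cite{JW, Wu}, see also \cite{Yam}]\label{poles}
Let $k\in\{1,2,3\}$, and let $\chi'$ be a unitary Hecke character of $E$ with $\chi'|_{\A^\times}=\eta^k$. Suppose that $L^\Sigma(s,\sigma\times\chi'^{-1})$ has a pole at $s=(5-k)/2$. Then $\sigma$ has a non-zero global theta lift, relative to $\chi'$, to a hermitian space of dimension at most $k$ and of the same parity. In particular there is a hermitian space $W$ over $E$, of dimension $k$, such that $\sigma_v$ occurs in $\omega_{W_v,\chi'_v}$ for all $v$.
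\end{thm}

We abbreviate the last property by saying that $\sigma$ \emph{comes from} $(W,\chi')$.

\begin{lem}\label{incoherent}
Suppose that $\sigma$ comes from $(W,\chi')$, with $\dim W=3$ and $\chi'_\infty=\chi_\infty$. Then there is a non-split prime $p$ with $W_p\not\cong V_p$ and $\chi'_p\neq\chi_p$. In particular $L^\Sigma(s,\sigma\times\chi^{-1})$ has no pole at $s=1$.
\end{lem}
\begin{proof}
By Remark \ref{represent}(a), $W$ is positive definite. So $\det W/\det V$ is a negative rational number. By the product formula it fails to be a local norm at some prime $p$. At this prime $W_p\not\cong V_p$, and Remark \ref{represent}(a) forces $\chi'_p\neq\chi_p$. The last assertion follows from Theorem \ref{poles}.
\end{proof}

\begin{prop}\label{alternative}
One of the following holds:
\begin{enumerate}
\item[(A)] $\sigma$ comes from $(W,\chi')$, with $\dim W=2$ and $\chi'|_{\A^\times}=1$;
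\item[(B)] $\sigma$ comes from $(W,\chi\tilde\zeta^{-1})$, with $\dim W=3$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Pi$ be the representation of Theorem \ref{Mok} twisted by $\chi^{-1}$. By Theorem \ref{theta}(4), it has the Satake eigenvalue $1$ at almost every place of $E$. Since $\chi(a/\bar a)=\chi(a)^2$, its central character is $\delta=\tilde\zeta^{-1}$ by \ref{components}.

At a place with residue cardinality $N$, the Satake eigenvalues of a unitary cuspidal representation have absolute value strictly between $N^{-1/2}$ and $N^{1/2}$ \cite{JS}. So a block with $d_i$ even has no eigenvalue of absolute value $1$, and some $d_i$ must be odd. This leaves three cases.

Suppose that some $d_i=3$. Then $\chi'=\Pi_i$ is a character, and $L^\Sigma(s,\sigma\times\chi'^{-1})$ has a pole at $s=2$. By Theorem \ref{poles}, $\sigma$ comes from a line. But $\sigma$ has a non-zero Fourier coefficient of rank $2$, which contradicts Remark \ref{represent}(b).

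Suppose that some $d_i=2$. Then $\chi'=\Pi_i$ is a character and the other $d_j$ equal $1$. The function $L^\Sigma(s,\sigma\times\chi'^{-1})$ is the product of $\zeta_E^\Sigma(s-\frac12)$ with Euler products converging absolutely at $s=\frac32$. It has a pole there, and (A) holds.

Suppose finally that all $d_i=1$. If a multiset $X$ of four non-zero numbers contains $1$, then
\[\{1\}\sqcup\Lambda^2X\sqcup\Lambda^4X=X\sqcup\Lambda^3X.\]
It follows that
\[\zeta_E^\Sigma(s)\,L^\Sigma(s,\Pi,\Lambda^2)\,L^\Sigma(s,\delta)=L^\Sigma(s,\Pi)\,L^\Sigma(s,\Pi^\vee\otimes\delta).\]
Exterior square and Rankin--Selberg $L$-functions of unitary cuspidal representations do not vanish at $s=1$ \cite{Sha}. So the left side has a pole there. By Lemma \ref{incoherent}, this pole must come from $L^\Sigma(s,\Pi^\vee\otimes\delta)$. This means that $\delta$ is a summand of $\Pi$. The standard $L$-functions of the other summands of $\Pi\otimes\delta^{-1}$ do not vanish at $s=1$ \cite{JS}. Hence $L^\Sigma(s,\sigma\times(\chi\delta)^{-1})$ has a pole at $s=1$, and (B) holds.
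\end{proof}

\begin{lem}\label{local}
Let $p$ be non-split and $\gamma$ a character of $\U(1)(\Q_p)$. Suppose that $\Theta_{V_p}(\sigma_p)\otimes(\gamma\circ\det)$ has a non-zero Iwahori-fixed vector.
\begin{enumerate}
\item If $p$ is ramified in $E$, then (A) does not hold.
\item If $p$ is inert or odd, and (B) holds, then $W_p\cong V_p$.
\end{enumerate}
\end{lem}
\begin{proof}
We drop the index $p$. By Remark \ref{casselman} and Theorem \ref{theta}(1), $\theta_V(\sigma)$ has supercuspidal support $[\xi\tilde\gamma^{-1};\gamma^{-1}]$, with $\xi$ unramified. In particular $\zeta=\gamma^{-3}$.

If $\gamma=1$, the character $\gamma^{-1}$ of $\U(V_0)$ first occurs for the trivial group $H_0$. If $\gamma\neq1$, its first occurrence is the supercuspidal representation
\[\sigma_0=\{\varphi\in\cS(V_0):\ \varphi(ux)=\gamma(u)\varphi(x)\text{ for }u\in\U(1)\}\subset\omega_{V_0,\chi}\]
of $H_1$. By Theorem \ref{theta}(3), the support of $\sigma$ is
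\begin{equation}\label{support}
[\chi\xi^{-1},\chi;1]\ \text{ if }\gamma=1,\qquad[\chi\xi^{-1}\tilde\gamma;\sigma_0]\ \text{ if }\gamma\neq1.
\end{equation}

(1) Suppose (A), and apply Theorem \ref{theta}(3) to $(W,\chi')$. We have $a>b$. For $\gamma=1$ this holds because $a=2$ and $b\leq1$. For $\gamma\neq1$ we have $a=1$, and $b=0$ since $\sigma_0$ does not occur for the zero space. So $\chi'|\cdot|^{\pm1/2}$ is one of the characters in \eqref{support}. It is trivial on $\Z_p^\times$. The characters in \eqref{support} restrict to $\eta$ on $\Z_p^\times$, and $\eta$ is ramified. This is a contradiction.

(2) Here $\chi'=\chi\tilde\gamma^3$. If $\gamma=1$, then $W\cong V$ by Remark \ref{represent}(a). Let $\gamma\neq1$. By Theorem \ref{theta}(3), the first occurrence of $\sigma_0$ in the tower of $W$, relative to $\chi'$, is in dimension $k_0\in\{1,3\}$.

Suppose $k_0=1$. Evaluation at a vector of $V_0$ of norm $c$ is a non-zero functional on $\sigma_0$, on which $n(b)$ acts by $\psi(cb)$. By Remark \ref{represent}(b), the anisotropic kernel of $W$ represents $c$. So it is $V_0$, and $W\cong V$.

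Suppose $k_0=3$. Then $a=1$ and $b=0$, so Theorem \ref{theta}(3) gives $\chi\xi^{-1}\tilde\gamma=\chi'$. Thus $\tilde\gamma^2$ is unramified, which means that $\gamma^2$ is trivial on the quotients $u/\bar u$ of units. If $p$ is inert, these quotients fill $\U(1)$. If $p$ is odd and ramified, they generate $\U(1)$ together with $-1$. In both cases $\gamma^2=1$, and so $\chi'=\chi\tilde\gamma$.

Identify $V_0$ with $E_p$ and put $\varphi^c(x)=\varphi(\bar x)$. The map $\varphi\mapsto\varphi^c$ commutes with the translations $n(b)$ and with the Fourier transform, hence with $\SL_2(\Q_p)$. For $\varphi\in\sigma_0$ we have
\[\big(\omega_{V_0,\chi}(m(t))\varphi\big)^c(x)=\chi(t)|t|^{1/2}\varphi(\bar xt)=\chi(t)\tilde\gamma(t)|t|^{1/2}\varphi^c(xt).\]
So $\sigma_0$ occurs in $\omega_{V_0,\chi'}$. By Theorem \ref{theta}(2), its two first occurrences relative to $\chi'$ are in dimensions $1$ and $5$. This excludes $k_0=3$.
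\end{proof}

\begin{npar}{Proof of Theorem \ref{main}}\label{proofmain}
We first show that $\cP^K=0$. Otherwise, by \eqref{decomposition}, $(\gamma\cZ_\sigma)^K\neq0$ for some $\gamma$ and $\sigma$. The hypothesis of Lemma \ref{local} then holds at every non-split prime. Some prime ramifies in $E$, so (A) fails and (B) holds. Since the discriminant is odd, Lemma \ref{local}(2) gives $W_p\cong V_p$ for all non-split $p$. This contradicts Lemma \ref{incoherent}.

Thus every special point is a boundary class. By Proposition \ref{Ma} and a comparison of degrees, any two of the points in the statement differ by a torsion element of $\CH_0(\Sb)$. By Roitman's theorem \cite{Roi}, torsion injects into the Albanese variety. It remains to see that $\Sb_K$ has no non-zero holomorphic $1$-form.

Such a form gives a $K$-fixed vector in a discrete automorphic representation of $G$ with cohomology in degree one \cite{MR}. This representation lies in one of Rogawski's non-tempered packets \cite[Theorem 13.3.6, \S\S12.2 and 13.1]{Rog}. At a ramified prime $p$, a member of such a packet is either supercuspidal or a constituent of a principal series whose character of $E_p^\times$ restricts to $\eta_p$ on $\Z_p^\times$. By Remark \ref{casselman} it has no Iwahori-fixed vector. \qed
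\end{npar}

\begin{npar}{Proof of Theorem \ref{general}}
(1) Proposition \ref{cuspidal} for $T=0$ gives the claim for $\Lb^2$. Let $C$ be the special curve coming from $\B_y\times\{g\}$. The same proposition shows that the image of $L$ in $\cC$ vanishes for the whole Shimura curve of $\U(y^\perp)$, at every level. We isolate one component as in Lemma \ref{span}.

By strong approximation, the combinations of the curves coming from the $\B_y\times\{g\}$ are the images of the compactly supported locally constant functions on $\U(y^\perp)(\Q)\,\mathrm{SU}(y^\perp)(\A_f)\backslash G(\A_f)$. The group $\U(y^\perp)(\A_f)$ acts on these functions through $\det$. Its invariants give Kudla's weighted divisors, and its other eigenspaces are their products with the functions $\gamma\circ\det$. Hence $\Lb\cdot C$ is a combination of classes $(\gamma\circ\det)\,Z^\flat(m,\varphi^\flat)$, all of which vanish.

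(2) By \eqref{decomposition}, the eigenvalues of $\pi$ would occur in a subquotient of some $\gamma\cZ_\sigma$. Let $\Pi_\pi$ be the base change of $\pi$. Parts (1) and (4) of Theorem \ref{theta} give
\[L^\Sigma(s,\sigma\times\chi^{-1})=\zeta^\Sigma_E(s)\,L^\Sigma(s,\Pi_\pi^\vee\otimes\tilde\gamma).\]
The last factor does not vanish at $s=1$ \cite{JS}. This contradicts Lemma \ref{incoherent}.

(3) By Lemma \ref{span}, it is enough to show that $\cZ_\sigma^K=0$ when $\zeta=1$. If this fails, Lemma \ref{local}(1) excludes (A). Then (B) holds with the character $\chi$ itself, against Lemma \ref{incoherent}. \qed
\end{npar}

\begin{npar}{Proof of Corollary \ref{BV}}\label{proofcor}
We saw in \ref{proofmain} that $\CH_0(\Sb)$ has no torsion. So we may use rational coefficients, and replace the canonical class by $\Lb$. It suffices to show that each product of two generators lies in $\Q o$.

Products with $\Lb$ are handled by Theorem \ref{general}(1) and \ref{datum}. Two distinct rational planes meet in a rational line. Hence two distinct curves among the generators meet only in special points and special boundary points, and Theorem \ref{main} applies.

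For the same reason, the singular points of a special curve $C$ have class $o$. The canonical class of its normalization is $2\Lb$ up to cusps. Adjunction then expresses $C^2$ through classes already treated.

Let finally $D$ be a boundary curve. Choose $y$ of positive norm orthogonal to the corresponding isotropic line, and let $\rho\in G(\Q)$ be the reflection in $y$. Write $\Sb$ as the compactification of $\Gamma\backslash\B$, and pass to the cover defined by $\Gamma\cap\rho\Gamma\rho$. There $\rho$ preserves a boundary curve $D'$ above $D$. It acts on $D'$ as $-1$, the origin being the special boundary point given by $\B_y$. The normal bundle of $D'$ is therefore symmetric, so its class is a multiple of the origin up to torsion. The pull-back to $D'$ of the normal bundle of $D$ is a power of it. Pushing forward gives $D^2\in\Q o$. \qed
\end{npar}

\begin{thebibliography}{AGIKMS}

\bibitem[Anc]{Anc} G. Ancona, \emph{Degeneration of Hodge structures over Picard modular surfaces}, Int. J. Number Theory 13 (2017).

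\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

\bibitem[BV]{BV} A. Beauville and C. Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. 13 (2004).

\bibitem[Bei]{Bei} A. Beilinson, \emph{Height pairing between algebraic cycles}, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[Blo]{Blo} S. Bloch, \emph{Algebraic cycles and values of $L$-functions}, J. reine angew. Math. 350 (1984).

\bibitem[Bor]{Bor} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999); correction, ibid. 105 (2000).

\bibitem[Cas]{Cas} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).

\bibitem[Fra]{Fra} J. Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

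\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).

\bibitem[GT]{GT} W. T. Gan and S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).

\bibitem[GL]{GL} E. Gazaki and J. Love, \emph{Hyperelliptic curves mapping to abelian varieties and applications to Beilinson's conjecture for zero-cycles}, arXiv:2309.06361.

\bibitem[HD]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[Hof]{Hof} E. Hofmann, \emph{Borcherds products on unitary groups}, Math. Ann. 358 (2014).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976); \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).

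\bibitem[JW]{JW} D. Jiang and C. Wu, \emph{On $(\chi,b)$-factors of cuspidal automorphic representations of unitary groups I}, J. Number Theory 161 (2016).

\bibitem[Ku86]{Ku86} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).

\bibitem[Ku97]{Ku97} S. Kudla, \emph{Algebraic cycles on Shimura varieties of orthogonal type}, Duke Math. J. 86 (1997).

\bibitem[KR]{KR} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. 140 (1994).

\bibitem[Liu]{Liu} Y. Liu, \emph{Arithmetic theta lifting and $L$-derivatives for unitary groups I}, Algebra Number Theory 5 (2011).

\bibitem[Ma]{Ma} S. Ma, \emph{Zero-cycles over zero-dimensional cusps}, arXiv:2103.02871.

\bibitem[M\'in]{Min} A. M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ecole Norm. Sup. 41 (2008).

\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

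\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

\bibitem[Mum]{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[MR]{MR} V. K. Murty and D. Ramakrishnan, \emph{The Albanese of unitary Shimura varieties}, in: The zeta functions of Picard modular surfaces, CRM, Montr\'eal, 1992.

\bibitem[Pol]{Pol} A. Pollack, \emph{Automatic convergence for holomorphic modular forms}, arXiv:2603.00838.

\bibitem[QZ]{QZ} C. Qiu and W. Zhang, \emph{Vanishing results in Chow groups for the modified diagonal cycles}, Tunis. J. Math. 6 (2024).

\bibitem[Ra]{Ra} M. Raum, \emph{The geometric unitary Kudla conjecture}, arXiv:2603.04282.

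\bibitem[Rog]{Rog} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. 123, Princeton, 1990.

\bibitem[Roi]{Roi} A. Roitman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. 111 (1980).

\bibitem[Sha]{Sha} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981); \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. 181 (1997).

\bibitem[Sil]{Sil} A. Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Princeton, 1979.

\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015).

\bibitem[Wil]{Wil} J. Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the case of Picard surfaces}, Manuscripta Math. 148 (2015).

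\bibitem[Wu]{Wu} C. Wu, \emph{Poles of Eisenstein series and theta lifts for unitary groups}, arXiv:2104.11954.

\bibitem[Xia]{Xia} J. Xia, \emph{Some cases of Kudla's modularity conjecture for unitary Shimura varieties}, Forum Math. Sigma 10 (2022).

\bibitem[Yam]{Yam} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. 196 (2014).

\bibitem[Zh]{Zh} W. Zhang, \emph{Modularity of generating functions of special cycles on Shimura varieties}, Ph.D. thesis, Columbia University, 2009.

\end{thebibliography}

\end{document}
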